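\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fcsp}{\mathfrak{csp}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\mathrm{Ad}}
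\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\ot}{\otimes}

\title{\bf The classification of continuous Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The continuous Hecke algebras of Etingof, Gan and Ginzburg are deformations of the semidirect product of a polynomial ring $SV$ with a reductive group $G\subset\GL(V)$. Drinfeld determined these deformations for finite $G$. We determine them for every reductive $G\subset \GL(V)$.

Each parameter is a sum of an invariant $2$-form, the bracket of a symmetric pair, averages over bireflections as in Drinfeld's theorem, and quadratic terms attached to the special symplectic representations of Cahen and Schwachh\"ofer.

In particular, every infinitesimal Hecke algebra of a faithful module is a tensor product of central quotients of an enveloping algebra and of finite $W$-algebras.
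\end{abstract}

\section{Introduction}

Many algebras in representation theory are generated by a group and one of its modules, in such a way that the commutator of two vectors lies in the group algebra. The first question about such a presentation is which commutators can be prescribed without making the algebra collapse.

A general setting for this question was introduced by Etingof, Gan and Ginzburg (\cite{EGG}). Let $V$ be a finite dimensional complex vector space, and let $G\subset\GL(V)$ be a reductive algebraic group, possibly disconnected, with Lie algebra $\g$. The dual $\cO(G)^*$ of its coordinate ring is an algebra under convolution and a module over $\cO(G)$. For an equivariant map $\ka:\Lambda^2V\to\cO(G)^*$, put
\[
H_\ka:=\bigl(TV\rtimes\cO(G)^*\bigr)\big/\bigl(xy-yx-\ka(x,y)\bigr),
\]
filtered by the degree in $V$. One calls $H_\ka$ a {\em continuous Hecke algebra} if the natural map $SV\rtimes\cO(G)^*\to\mathrm{gr}\,H_\ka$ is bijective. By \cite[Theorem 2.4]{EGG}, this happens iff
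\begin{equation}\label{eq:JacobiG}
(gz-z)\,\ka(x,y)+(gx-x)\,\ka(y,z)+(gy-y)\,\ka(z,x)=0\quad\mbox{in }V\ot\cO(G)^*
\end{equation}
for all $x,y,z\in V$, where $gz-z$ is regarded as a $V$-valued function of $g\in G$.

The distributions supported at $1\in G$ form the enveloping algebra $\cU(\g)$. If $\ka$ takes values in $\cU(\g)$, then (\ref{eq:JacobiG}) reads
\begin{equation}\label{eq:Jacobi}
[\ka(x,y),z]+[\ka(y,z),x]+[\ka(z,x),y]=0\quad\mbox{in }TV\rtimes\cU(\g),
\end{equation}
and the corresponding quotient of $TV\rtimes\cU(\g)$ is called an {\em infinitesimal Hecke algebra}. By a {\em pair} $(\g,V)$ we mean a Lie algebra $\g\subset\fgl(V)$ which acts completely reducibly. We write $\cP(\g,V)$ for the space of $\g$-equivariant solutions of (\ref{eq:Jacobi}). The {\em degree} of a solution refers to the usual filtration of $\cU(\g)$.

In this article we solve (\ref{eq:JacobiG}) and (\ref{eq:Jacobi}) in general. There are three sources of solutions.

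\begin{enumerate}
\item {\bf Invariant forms and symmetric pairs}

Any invariant $2$-form $\tau$ on $V$ is a solution of degree $0$. An equivariant map $\beta:\Lambda^2V\to\g$ is a solution iff it makes $\g\oplus V$ a Lie algebra, so that $(\g\oplus V,\g)$ is a symmetric pair. These solutions lead to Weyl algebras and enveloping algebras.

\item {\bf Rotation subgroups}

A {\em rotation subgroup} of $G$ is a nontrivial subgroup of the form
\[
A=G\cap\{\mathrm{diag}(t,t^{-1},1,\dots,1)\mid t\in\C^*\}
\]
with respect to some basis $e_1,e_2,\dots$ of $V$. It is finite cyclic or isomorphic to $\C^*$. Put $\om_A:=e_1^*\wedge e_2^*$. For any $c\in\cO(A)^*\subset\cO(G)^*$, the map $\om_A\ot c$ satisfies (\ref{eq:JacobiG}), because a plane carries no $3$-forms. Hence
\[
\ka_{A,c}:=\int_K u\cdot(\om_A\ot c)\,du
\]
is an equivariant solution, where $K\subset G$ is a maximal compact subgroup. For finite groups, these solutions give Drinfeld's algebras and the symplectic reflection algebras (\cite{D}, \cite{EG}). For the classical groups they appear in \cite{EGG} and \cite{T}.

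\item {\bf Special symplectic representations}

The pairs (iv)--(ix) of Table~1 will be called {\em exceptional}. They are the complex special symplectic holonomy representations. Each carries an invariant symplectic form $\om$ on $V$ and an invariant inner product $(\ ,\ )$ on $\h$, normalized as in section~\ref{sec:special}. We let $\ka_\h(x,y)\in\cU(\h)$ be the symmetrization of the quadratic polynomial
\begin{equation}\label{eq:Phi}
\Phi_\rho(x,y):=\om(\rho^2x,y)-(\rho,\rho)\,\om(x,y),\qquad\rho\in\h\cong\h^*.
\end{equation}
\end{enumerate}

\begin{table}[ht]
\begin{center}
{\bf Table 1: Pairs with solutions of degree $k\ge2$}

\medskip
{\small
\begin{tabular}{|r|c|c|c|c|c|}
\hline
 & $\h$ & $V$ & degrees $k$ & $\fs$ & nilpotent $e\in\fs$\\
\hline\hline
(i) & $\fgl_n$, $n\ge1$ & $\C^n\oplus(\C^n)^*$ & $0,1,2,\dots$ & $\fsl_{n+k}$ & $(k,1^n)$\\
(ii) & $\fsp_{2n}$, $n\ge1$ & $\C^{2n}$ & $0,2,4,\dots$ & $\fsp_{2n+k}$ & $(k,1^{2n})$\\
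(iii) & $\fso_n$, $n\ge3$ & $\C^n$ & $1,3,5,\dots$ & $\fso_{n+k}$ & $(k,1^n)$\\
\hline
(iv) & $\fsl_2\oplus\fso_n$, $n\ge3$ & $\C^2\ot\C^n$ & $0,2$ & $\fso_{n+4}$ & minimal\\
(v) & $\fsl_2$ & $S^3\C^2$ & $0,2$ & $\g_2$ & minimal\\
(vi) & $\fsp_6$ & $\C^{14}\subset\Lambda^3\C^6$ & $0,2$ & $\mathfrak f_4$ & minimal\\
(vii) & $\fsl_6$ & $\Lambda^3\C^6$ & $0,2$ & $\mathfrak e_6$ & minimal\\
(viii) & $\fso_{12}$ & $\C^{32}$ (half-spin) & $0,2$ & $\mathfrak e_7$ & minimal\\
(ix) & $\mathfrak e_7$ & $\C^{56}$ & $0,2$ & $\mathfrak e_8$ & minimal\\
\hline
\end{tabular}}
\end{center}
\end{table}

The third source comes from differential geometry, and so does our method. Cahen and Schwachh\"ofer (\cite{CS}) differentiate the Bianchi identity of a special symplectic connection until it closes up, and recognize the resulting structure equations as those of a slice to the minimal nilpotent orbit in a simple Lie algebra $\fs$. The leading term of (\ref{eq:Jacobi}) is a Bianchi identity as well, and we treat it in the same way. The place of the slice is taken by its quantization, the finite $W$-algebra $\cU(\fs,e)$.

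\medskip\noindent
{\bf Theorem A:} {\em Let $(\h,V)$ be exceptional. Then $\om$ and $\ka_\h$ form a basis of $\cP(\h,V)$. The infinitesimal Hecke algebras of degree $2$ of this pair are the quotients $\cU(\fs,e)/(C-c)$, $c\in\C$, where $e\in\fs$ is a minimal nilpotent element and $C$ is the Casimir element.}

\medskip
The algebras in Theorem~A are not new: they can be read off from Premet's presentation of $\cU(\fs,e)$ (\cite{Pr}), and their Poisson limits occur in \cite{CMS} and \cite{MS}. Our main results say that there is nothing else. We write $(\g,V)=(\g',V')\times(\g'',V'')$ if $\g=\g'\oplus\g''$, $V=V'\oplus V''$ and $\g'V''=\g''V'=0$, and we call these two pairs {\em factors} of $(\g,V)$.

\medskip\noindent
{\bf Theorem B:} {\em Let $(\g,V)$ be any pair, and write
\[
(\g,V)=(\g_0,V_0)\times(\h_1,V_1)\times\dots\times(\h_m,V_m),
\]
where each $(\h_i,V_i)$ is listed in Table~1 and $(\g_0,V_0)$ has no factor listed there. Then
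\[
\cP(\g,V)=\cP(\g_0,V_0)\oplus\cP(\h_1,V_1)\oplus\dots\oplus\cP(\h_m,V_m).
\]
All elements of $\cP(\g_0,V_0)$ have degree at most $1$, and $\cP(\h_i,V_i)$ has a basis with one element in each of the degrees given in the table.}

\medskip\noindent
{\bf Corollary C:} {\em Every infinitesimal Hecke algebra of a pair is a tensor product of an algebra $\cU(\fl)/(\zeta-1)$, where $\zeta$ is a central element of a finite dimensional Lie algebra $\fl$, and of central quotients of finite $W$-algebras $\cU(\fs,e)$ with $(\fs,e)$ from Table~1.}

\medskip
Here a central quotient is a quotient by an ideal generated by central elements. Finally, we pass from the Lie algebra to the group.

\medskip\noindent
{\bf Theorem D:} {\em Let $G\subset\GL(V)$ be reductive. There are finitely many rotation subgroups $A_1,\dots,A_r$ with the following property. A $G$-equivariant map $\ka:\Lambda^2V\to\cO(G)^*$ defines a continuous Hecke algebra iff
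\[
\ka=\tau+\beta+\sum_{\h}b_\h\,\ka_\h+\sum_{j=1}^r\ka_{A_j,c_j},\qquad b_\h\in\C,\quad c_j\in\cO(A_j)^*,
\]
where $\tau$ is an invariant $2$-form, $\beta$ is the bracket of a symmetric pair $(\g\oplus V,\g)$, and $\h$ runs through the exceptional factors of $(\g,V)$.}

\medskip
For finite $G$, Theorem~D is Drinfeld's theorem (\cite{D}; see also \cite{RS}, \cite{EG}). For groups of positive dimension, the classification was, to our knowledge, available only for a few classical pairs. The groups $\GL_n$ and $\mathrm O_n$ acting on $\C^n\oplus(\C^n)^*$ and $\mathrm{Sp}_{2n}$ acting on $\C^{2n}$ are treated in \cite{EGG}, and $\mathrm{SO}_n$ acting on $\C^n$ in \cite{T}. The link between the entries (i)--(iii) and $W$-algebras is due to Losev and Tsymbaliuk (\cite{LT}, \cite{T}).

Besides \cite{CS}, we use two ingredients from holonomy theory. One is the observation of Chi, Merkulov and Schwachh\"ofer (\cite{CMS}) that the Jacobi identity of a deformed Poisson bracket on $(\g\ltimes V)^*$ is a Bianchi identity. The other is the classification of irreducible Berger algebras (\cite{MS}, \cite{S}).

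Section~\ref{sec:prelim} collects the facts on curvature which we need and relates them to (\ref{eq:Jacobi}). In section~\ref{sec:table} we solve (\ref{eq:Jacobi}) for the pairs of Table~1 and prove Theorem~A. Section~\ref{sec:structure} contains the proofs of Theorem~B and Corollary~C, and section~\ref{sec:global} that of Theorem~D.

\section{Algebraic preliminaries}\label{sec:prelim}

\subsection{A review of curvature maps and prolongations}

For $\g\subset\fgl(V)$, the spaces of formal curvature maps and of their formal derivatives are
\begin{align*}
K(\g)&:=\{R\in\Lambda^2V^*\ot\g\mid R(x,y)z+R(y,z)x+R(z,x)y=0\},\\
K^1(\g)&:=\{\psi\in V^*\ot K(\g)\mid\psi(x)(y,z)+\psi(y)(z,x)+\psi(z)(x,y)=0\}.
\end{align*}
The {\em $j$-th prolongation} $\g^{(j)}$ consists of the symmetric $(j+1)$-linear maps $t:V^{j+1}\to V$ such that $t(x_1,\dots,x_j,\cdot)\in\g$ for all $x_1,\dots,x_j$. We quote three results.

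\begin{thm}[Cartan; see \cite{KN}]\label{thm:Cartan}
Let $\g\subset\fgl(V)$ be irreducible with $\g^{(1)}\ne0$. Then either $\g$ is one of $\fgl(V)$, $\fsl(V)$, $\fcsp(V)$, $\fsp(V)$, or $\g$ contains the identity and $\g^{(2)}=0$. Moreover, $\fcsp(V)^{(1)}=\fsp(V)^{(1)}$ if $\dim V\ge4$.
\end{thm}

\begin{thm}[\cite{MS}, \cite{S}; see also the tables in \cite{Br}]\label{thm:Berger}
Let $\g\subset\fgl(V)$ be semisimple and irreducible. Suppose that the values of the elements of $K(\g)$ span $\g$, and that $K^1(\g)\neq0$. Then $(\g,V)$ is one of the following.
\begin{enumerate}
\item[(a)] $\fsl_n$ on $\C^n$ or $S^2\C^n$ $(n\ge3)$ or on $\Lambda^2\C^n$ $(n\ge5)$; $\fsl_p\oplus\fsl_q$ on $\C^p\ot\C^q$ $(p\ge3,\ q\ge2)$; $\fso_{10}$ on $\C^{16}$; $\mathfrak e_6$ on $\C^{27}$.
\item[(b)] $\g_2$ on $\C^7$; $\fso_7$ on $\C^8$; $\fsl_2\oplus\fsp_{2n}$ on $\C^2\ot\C^{2n}$ $(n\ge2)$.
\item[(c)] One of the entries (ii)--(ix) of Table~1.
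\end{enumerate}
\end{thm}

If $\g\subset\fso(V)\cong\Lambda^2V^*$, then the pair symmetry of curvature maps gives $K(\g)\subset S^2\g$. For simple $\g$, the {\em Cartan square} is the submodule of $S^2\g$ spanned by the squares of the elements of the minimal nilpotent orbit.

\begin{thm}[see \cite{Sa}]\label{thm:Kspaces}
For the orthogonal representations
\begin{equation}\label{eq:Ricciflat}
\fsl_n\mbox{ on }\C^n\oplus(\C^n)^*\ (n\ge2),\quad\fsp_{2n}\mbox{ on }\C^{2n}\oplus\C^{2n},\quad\g_2\mbox{ on }\C^7,\quad\fso_7\mbox{ on }\C^8,
\end{equation}
the space $K(\g)$ is the Cartan square. For $n\ge2$ we have $K(\fsl_2\oplus\fsp_{2n})=K(\fsp_{2n})\oplus\C R_0$, where $R_0\in S^2\fsl_2\oplus S^2\fsp_{2n}$ is invariant and both of its components are nonzero.
\end{thm}

\subsection{Admissible maps}

We regard $\Phi\in\Lambda^2V^*\ot S^k\g$ as a polynomial map $\xi\mapsto\Phi_\xi$ from $\g^*$ to $\Lambda^2V^*$. Its differential at $\xi$ is then an element $d\Phi_\xi\in\Lambda^2V^*\ot\g$. The following notion is taken from \cite{CMS}.

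\begin{df}
An element $\Phi\in\Lambda^2V^*\ot S^k\g$ is {\em admissible} if it is $\g$-invariant and $d\Phi_\xi\in K(\g)$ for all $\xi\in\g^*$. The space of these elements is denoted by $\cA_k(\g,V)$.
\end{df}

If $a\in\cU(\g)$ has symbol $p\in S^k\g$ and $z\in V$, then the term of degree $k-1$ of $[a,z]\in V\ot\cU(\g)$ is the polynomial map $\xi\mapsto(dp_\xi)z$. Therefore, {\em the symbol of a solution of degree $k$ lies in $\cA_k(\g,V)$.}

For admissible $\Phi$, the span $\g_\Phi$ of all $d\Phi_\xi(x,y)$ is an ideal of $\g$. It is the smallest subspace such that $\Phi$ has coefficients in $S(\g_\Phi)$, and $\Phi\in\cA_k(\g_\Phi,V)$.

\begin{lem}\label{lem:split}
Let $V=V_1\oplus\dots\oplus V_m$ be a decomposition into submodules. For $i\le j$, let $\g_{ij}\subset\g$ be the ideal of elements which annihilate all $V_l$ with $l\notin\{i,j\}$. For $\ka\in\cP(\g,V)$, let $\ka_{ij}$ be the component which pairs $V_i$ with $V_j$. Then $\ka_{ij}\in\cP(\g,V)$, and $\ka_{ij}$ takes values in $\cU(\g_{ij})$. The same holds for $\cA_k(\g,V)$, with $S(\g_{ij})$ in place of $\cU(\g_{ij})$.
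\end{lem}

\begin{proof}
We have $[\cU(\g),V_l]\subset V_l\ot\cU(\g)$. Take each of $x,y,z$ from one of the summands and project (\ref{eq:Jacobi}) to $V_l\ot\cU(\g)$. Each equation so obtained involves at most one of the components $\ka_{ij}$, so every component is a solution.

For $x\in V_i$, $y\in V_j$ and $z\in V_l$ with $l\notin\{i,j\}$, the equation is $[\ka(x,y),z]=0$. If $a\in\cU(\g)$ commutes with all these $V_l$, then the differential of its symbol takes values in $\g_{ij}$, so the symbol lies in $S(\g_{ij})$. Subtracting an element of $\cU(\g_{ij})$ with the same symbol and using induction on the degree, we get $a\in\cU(\g_{ij})$. The argument for $\cA_k$ is the same.
\end{proof}

For $u\in V^*$ and $x\in V$, define $u\circ x\in\g^*$ by $(u\circ x)(h):=u(hx)$. These elements span $\g^*$, since $V$ is faithful.

\begin{lem}\label{lem:Hessian}
Let $\Phi$ be admissible, and let $T\in\Lambda^2V^*\ot S^2\g$ be its Hessian at some point. Then the contraction $T^\eta$ with any $\eta\in\g^*$ lies in $K(\g)$, and for each $u\in V^*$ the map $x\mapsto T^{u\circ x}$ lies in $K^1(\g)$. In particular, if $\cA_k(\g,V)\ne0$ for some $k\ge2$, then $K^1(\g)\ne0$.
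\end{lem}

\begin{proof}
The contraction $T^\eta$ is the derivative of $d\Phi$ in the direction $\eta$, so it lies in $K(\g)$. The symmetry of the Hessian gives
\[
\eta\bigl(T^{u\circ x}(y,z)\bigr)=u\bigl(T^\eta(y,z)x\bigr),
\]
and the cyclic sum of the right hand side vanishes. If $T\neq 0$, then some $T^{u\circ x}$ is nonzero.
\end{proof}

\subsection{The exceptional pairs}\label{sec:special}

A long root of a simple Lie algebra $\fs$ determines a decomposition $\fs=\fsl_2\oplus\h\oplus(\C^2\ot V)$. If $\fs$ is not of type $A$ or $C$, then $(\h,V)$ is the exceptional pair listed next to $\fs$ in Table~1. By \cite[Proposition 2.2]{CS}, the bracket and a multiple of the Killing form of $\fs$ induce a symplectic form $\om$ on $V$, an inner product $(\ ,\ )$ on $\h$ and a product $\circ:S^2V\to\h$ with
\begin{equation}\label{eq:circ}
\begin{gathered}
(h,x\circ y)=\om(hx,y)=\om(hy,x),\\
(x\circ y)z-(x\circ z)y=2\om(y,z)x-\om(x,y)z+\om(x,z)y.
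\end{gathered}
\end{equation}
If we identify $\h^*$ with $\h$, and $u\in V$ with $\om(\cdot,u)\in V^*$, then this product is the one of Lemma~\ref{lem:Hessian}. For $h\in\h$ put
\[
R_h(x,y):=2\om(x,y)h+x\circ(hy)-y\circ(hx).
\]

\begin{thm}[{\cite[2.8, 2.11, 2.12, 2.14]{CS}}]\label{thm:CS}
Let $(\h,V)$ be exceptional.
\begin{enumerate}
\item The map $h\mapsto R_h$ is an isomorphism $\h\to K(\h)$.
\item The map $v\mapsto(x\mapsto R_{v\circ x})$ is an isomorphism $V\to K^1(\h)$.
\item A linear map $\varphi:V\to V$ with $\varphi(x)\circ y=\varphi(y)\circ x$ for all $x,y$ is a scalar.
\end{enumerate}
\end{thm}

\section{Special symplectic representations and $W$-algebras}\label{sec:table}

We begin with the exceptional pairs. The next proof follows the derivation of the structure equations in \cite[Proposition 4.1]{CS}, with the differential of an admissible map in the role of the curvature of a connection.

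\begin{prop}\label{prop:exceptional}
Let $(\h,V)$ be exceptional. Then $\cA_0(\h,V)=\C\om$, the space $\cA_2(\h,V)$ is spanned by (\ref{eq:Phi}), and $\cA_k(\h,V)=0$ for all other $k$.
\end{prop}

\begin{proof}
The case $k=0$ is Schur's lemma. By (\ref{eq:circ}),
\[
(R_\rho(x,y),h)=2(\rho,h)\,\om(x,y)-\om((\rho h+h\rho)x,y).
\]
Thus the differential of (\ref{eq:Phi}) at $\rho$ is $-R_\rho$, so that (\ref{eq:Phi}) is admissible and nonzero.

Conversely, let $\Phi\in\cA_k(\h,V)$ with $k\ge1$. By the first part of Theorem~\ref{thm:CS}, we have $d\Phi_\rho=R_{a(\rho)}$ for an equivariant polynomial map $a:\h\to\h$, homogeneous of degree $k-1$. Fix $\rho$ and put $L:=da_\rho$. By Lemma~\ref{lem:Hessian}, the map $x\mapsto R_{L(u\circ x)}$ lies in $K^1(\h)$ for each $u\in V$. The second part of Theorem~\ref{thm:CS} now yields a linear map $\varphi:V\to V$ with
\[
L(u\circ x)=\varphi(u)\circ x\quad\mbox{for all }u,x\in V.
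\]
The left hand side is symmetric in $u$ and $x$, so $\varphi$ is a scalar by the third part. As the products $u\circ x$ span $\h$, we get $da=c\cdot\mathrm{Id}$ for a function $c$ on $\h$.

The symmetry of the second derivatives of $a$ gives $dc(h)h'=dc(h')h$ for all $h,h'\in\h$, hence $c$ is constant. Therefore $a=0$ if $k\ge3$, and $a(\rho)=c\rho$ if $k=2$. If $k=1$, then $a$ is an invariant element of the semisimple Lie algebra $\h$ and hence vanishes.
\end{proof}

\noindent{\bf Proof of Theorem A.}
Let $\mu:V\ot\h\to V$ be the action. For $h_1,h_2\in\h$ and $z\in V$ we have
\[
[h_1h_2+h_2h_1,z]=b+\tfrac12\mu(b),\qquad\mbox{where}\quad b=2(h_1z\ot h_2+h_2z\ot h_1).
\]
It follows that the left hand side of (\ref{eq:Jacobi}) for $\ka_\h$ equals $B+\frac12\mu(B)$, where $B\in V\ot\h$ is its leading term. Since (\ref{eq:Phi}) is admissible, $B=0$. Thus $\ka_\h\in\cP(\h,V)$. By Proposition~\ref{prop:exceptional} and induction on the degree, $\om$ and $\ka_\h$ form a basis.

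By \cite[Theorems 1.1 and 6.1]{Pr}, the algebra $\cU(\fs,e)$ has a PBW basis on generators spanning $\h\oplus V\oplus\C C$. Here $C$ is central, the commutators with $\h$ are those of $\h\ltimes V$, and
\[
[x,y]=\lambda\,\om(x,y)\,C+q(x,y)\quad\mbox{for }x,y\in V,
\]
where $\lambda\ne0$, and $q(x,y)\in\cU(\h)$ has degree at most $2$. The quadratic part of $q$ is a nontrivial linear combination of $(\rho,\rho)\om(x,y)$ and $\om(\rho x,\rho y)$. These two expressions are linearly independent, since $\rho^2$ is not a scalar for generic $\rho\in\h$. Hence $\cU(\fs,e)/(C-c)$ is an infinitesimal Hecke algebra whose parameter $q+\lambda c\,\om$ has degree $2$. By the first part, every solution of degree $2$ is a nonzero multiple of one of these parameters, and the multiple is removed by rescaling $V$.
\hfill$\square$

\begin{rem}
The form (\ref{eq:Phi}) is $\om((\rho^2+f)x,y)$ with $f=-(\rho,\rho)$. It is the coefficient in the structure equation $du+\eta\cdot u=(\rho^2+f)\theta$ of \cite{CS}. The conserved quantity $f+(\rho,\rho)$ of these equations corresponds to the Casimir element $C$.
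\end{rem}

Next, we consider the orthogonal pairs.

\begin{lem}\label{lem:orthogonal}
Let $k\ge1$.
\begin{enumerate}
\item For the pairs (\ref{eq:Ricciflat}) we have $\cA_k=0$.
\item For $\fsl_2\oplus\fsp_{2n}$ on $\C^2\ot\C^{2n}$, $n\ge2$, we have $\cA_k=0$ if $k\ge2$.
\item For $\fso_n$ on $\C^n$, $n\ge3$, we have $\cA_k=0$ if $k$ is even, and $\dim\cA_k\le1$ if $k$ is odd.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Phi\in\cA_k$. Since $d\Phi_\xi\in K(\g)\subset S^2\g$, the map $\Phi$ takes values in $\g$, and $\Phi=dP$ for an invariant $P\in S^{k+1}\g$ whose Hessian lies in $K(\g)$ at each point. Let $I\subset S(\g^*)$ be the ideal generated by the annihilator of $K(\g)$ in $S^2\g^*$. Then $P$ is annihilated by $I$, acting by differentiation. The invariants of $S^{k+1}\g$ and of $S^{k+1}\g^*$ are dual to each other. Hence $\cA_k$ injects into the dual of the part of degree $k+1$ of $(S(\g^*)/I)^\g$.

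In the first case, $I$ is the ideal of the minimal nilpotent orbit, by Theorem~\ref{thm:Kspaces} and Kostant's theorem that the ideal of a highest weight orbit is generated by quadrics (\cite[Chapter 10]{Pro}). So $I$ contains all homogeneous invariants of positive degree.

In the third case, $I$ is generated by the Pl\"ucker relations, so it is the ideal of the cone of decomposable bivectors. The group $\mathrm{SO}_n$ acts transitively on the decomposable bivectors of norm $1$, hence the invariant functions on this cone are the polynomials in the quadratic form.

In the second case, write the Hessian of $P$ as $R'+cR_0$, where $R'$ takes values in $K(\fsp_{2n})$ and $c$ is a homogeneous polynomial of degree $k-1$. The differential of the $\fsl_2$-component of $dP$ is $c$ times a fixed linear map of rank $3$. By the symmetry of second derivatives, $c$ is constant, and so $c=0$. Thus $P\in S(\fsp_{2n})$, and the first case applies.
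\end{proof}

The dimension counts in the following proposition are due to \cite{EGG} and \cite{T}.

\begin{prop}\label{prop:classical}
Let $(\h,V)$ be one of the entries (i)--(iii), and let $H\subset\GL(V)$ be the connected group with Lie algebra $\h$. Then $\cP(\h,V)$ has a basis with one element in each of the listed degrees. These elements can be chosen of the form $\ka_{A,c}$, for a rotation subgroup $A\cong\C^*$ of $H$ and with $c$ supported at $1$.
\end{prop}

\begin{proof}
For (i) and (ii), the first assertion is \cite[Theorem 4.2]{EGG}. For (iii), Lemma~\ref{lem:orthogonal} gives the required upper bound, as $\fso_n$ has no invariant $2$-form. It remains to find a solution of the stated form in each listed degree $k$.

Let $A$ be the standard subgroup $\GL_1\subset\GL_n$, $\GL_1\subset\mathrm{Sp}_2\subset\mathrm{Sp}_{2n}$ or $\mathrm{SO}_2\subset\mathrm{SO}_n$, respectively. Let $h$ span the Lie algebra of $A\cap K$, where $K\subset H$ is the standard maximal compact subgroup, and put $c:=h^k$. The term of degree $k$ of $\ka_{A,c}$ is
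\[
\xi\longmapsto\int_K\xi(\Ad_uh)^k\;(u\cdot\om_A)\,du.
\]
In the cases (i) and (ii), its contraction with the inverse of the invariant symplectic form is a nonzero multiple of $\int_K\xi(\Ad_uh)^k\,du$. This integral does not vanish if $\xi$ is the trace in case (i), or if $k$ is even and $\xi\ne0$ is real in case (ii). In case (iii), $\om_A$ is a multiple of $h\in\fso_n\cong\Lambda^2V^*$. Contraction with a real $\xi\ne0$ gives a nonzero multiple of $\int_K\xi(\Ad_uh)^{k+1}du$, which is positive for odd $k$.
\end{proof}

\section{The structure of infinitesimal Hecke algebras}\label{sec:structure}

We now show that every solution of degree at least $2$ comes from Table~1. By Lemma~\ref{lem:split}, the essential cases are those where $V$ has one or two irreducible summands. We take two summands first.

\begin{prop}\label{prop:two}
Let $(\g,U\oplus W)$ be a pair with $U$ and $W$ irreducible. Suppose that $0\ne\Phi\in\cA_k(\g,U\oplus W)$, $k\ge2$, vanishes on $\Lambda^2U$ and on $\Lambda^2W$. Then $W\cong U^*$ and $\g=\g_\Phi=\fgl(U)$.
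\end{prop}

\begin{proof}
Let $\g_U\subset\fgl(U)$ and $\g_W\subset\fgl(W)$ be the images of $\g$. Let $\fa$ be the kernel of the action on $W$ and $\fb$ the kernel of the action on $U$. Then $\fa\cap\fb=0$, and we may regard $\fa$ and $\fb$ as ideals of $\g_U$ and $\g_W$, respectively.

Suppose that an element of the connected group generated by $\g$ acts by scalars $\lambda$ on $U$ and $\lambda'$ on $W$. It acts trivially on $\g$, so the invariance of $\Phi\in U^*\ot W^*\ot S^k\g$ gives
\begin{equation}\label{eq:centre}
\lambda\lambda'=1.
\end{equation}
It follows that the center of $\g$ acts on $U$ and $W$ by opposite characters, so that $\fa$ and $\fb$ are semisimple. It also follows that
\begin{equation}\label{eq:nota}
\mbox{if $\fa\ne0$, then $\fa$ is neither $\fsl(U)$ nor $\fsp(U)$,}
\end{equation}
because the corresponding groups contain nontrivial scalars. The same holds for $\fb$ and $W$.

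Choose a point at which the Hessian $T$ of $\Phi$ is nonzero, and let $T_U$ and $T_W$ be the images of $T$ under $S^2\g\to S^2\g_U$ and $S^2\g\to S^2\g_W$. For $\eta\in\g^*$, the Bianchi identity of $T^\eta$ gives
\begin{equation}\label{eq:sym}
T^\eta(x,z)y=T^\eta(y,z)x\quad\mbox{for }x,y\in U,\ z\in W.
\end{equation}

Suppose that $T_U=0$ and $T_W=0$. Then $T$ takes values in $(\fb\cdot\g)\cap(\fa\cdot\g)=\fa\cdot\fb\subset S^2\g$. For a suitable $\eta$ which vanishes on $\fa$, the map $T^\eta$ is nonzero and takes values in $\fa$. By (\ref{eq:sym}), there is then a nonzero $t\in\fa^{(1)}$. As an $\fa$-module, $U$ is a sum of copies of one faithful irreducible module. If there were several copies, then $t(x,y)=t(y,x)$ would vanish for $x$ and $y$ in different copies, and faithfulness would give $t=0$. So $\fa$ is irreducible, and Theorem~\ref{thm:Cartan} contradicts (\ref{eq:nota}).

After interchanging $U$ and $W$ if necessary, we may thus assume that $T_U\ne0$. For fixed $z\in W$, consider
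\[
t(x,y,y'):=T_U(x,z)(y\ot y')\in U\ot U,\qquad x,y,y'\in U,
\]
where $S^2\g_U\subset\mathrm{End}(U)\ot\mathrm{End}(U)$. By (\ref{eq:sym}), this expression is symmetric in $x,y$ and also in $x,y'$, hence it is totally symmetric. For $\alpha\in U^*$, the map $y\mapsto(\mathrm{Id}\ot\alpha)\,t(x,y,y')$ lies in $\g_U$. Therefore $(\mathrm{Id}\ot\alpha)\,t\in\g_U^{(2)}$, and this element is nonzero for suitable $z$ and $\alpha$.

By Theorem~\ref{thm:Cartan}, $\g_U$ is one of $\fgl(U)$, $\fsl(U)$, $\fcsp(U)$, $\fsp(U)$, and now (\ref{eq:nota}) shows that $\fa=0$. But then $\g$ acts faithfully on $W$, so $T_W\ne0$, and the same argument applies to $W$. Thus $\g\cong\g_U\cong\g_W$, and each of $U$ and $W$ is the standard module of $[\g,\g]$ or its dual. By (\ref{eq:centre}), we have $W\cong U^*$ as a $\g$-module.

Finally, the maps $d\Phi_\xi(\cdot,z)$ lie in the first prolongation of $\g_\Phi\subset\fgl(U)$, and their values span $\g_\Phi$. Hence the nonzero ideal $\g_\Phi$ is neither $\C\,\mathrm{Id}$ with $\dim U\ge2$ nor $\fcsp(U)$ with $\dim U\ge4$. By Lemma~\ref{lem:orthogonal}, it is neither $\fsl(U)$ nor $\fsp(U)$. This leaves $\g_\Phi=\fgl(U)$.
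\end{proof}

\begin{prop}\label{prop:one}
Let $(\g,V)$ be a pair with $V$ irreducible, and let $0\ne\Phi\in\cA_k(\g,V)$, $k\ge2$. Then $\g_\Phi=\g$, and $(\g,V)$ is one of the entries (ii)--(ix) of Table~1.
\end{prop}

\begin{proof}
As in (\ref{eq:centre}), a scalar $\lambda$ in the connected group generated by $\g$ satisfies $\lambda^2=1$. In particular, $\g$ is semisimple.

As a module over the ideal $\g_\Phi$, the space $V$ is a sum of $m$ copies of one faithful irreducible module. We apply Lemma~\ref{lem:split} to $\Phi\in\cA_k(\g_\Phi,V)$ and this decomposition. If $m\ge3$, then all the ideals in that lemma vanish, so $\Phi=0$. If $m=2$, then $\Phi=\Phi_{12}$, and Proposition~\ref{prop:two} shows that $\g_\Phi$ is not semisimple. Both are impossible. So $\g_\Phi$ is irreducible, and $\g_\Phi=\g$ by Schur's lemma.

Together with Lemma~\ref{lem:Hessian}, this shows that Theorem~\ref{thm:Berger} applies. The pairs in (b) are excluded by Lemma~\ref{lem:orthogonal}. For each pair in (a) other than $\fsl_4$ on $S^2\C^4$, the group contains a scalar $\lambda$ with $\lambda^2\ne1$.

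It remains to exclude $\fsl_4$ on $S^2\C^4$. Identify $\g^*$ with $\g$ by the trace form, let $\xi=\mathrm{diag}(\xi_1,\dots,\xi_4)$ be regular, and put $R:=d\Phi_\xi$. Both $\Phi_\xi$ and $R$ are invariant under the diagonal torus. Hence the only entries of $\Phi_\xi$ in the monomial basis which can be nonzero are $\phi:=\Phi_\xi(e_1e_2,e_3e_4)$ and those obtained by permuting the indices. Put $x:=e_1^2$, $y:=e_3e_4$ and $z:=e_2^2$. By their weights, $R(x,y)\in\C E_{12}$, $R(y,z)\in\C E_{21}$ and $R(z,x)=0$, where the $E_{ij}$ are the matrix units. The equivariance of $\Phi$ reads
\[
\mathrm{tr}\bigl(R(v,w)[h,\xi]\bigr)=-\Phi_\xi(hv,w)-\Phi_\xi(v,hw).
\]
Taking $h=E_{21}$ and $h=E_{12}$, we find
\[
R(x,y)=\frac{-2\phi}{\xi_1-\xi_2}E_{12},\qquad R(y,z)=\frac{-2\phi}{\xi_1-\xi_2}E_{21}.
\]
The Bianchi identity for $x,y,z$ thus becomes $-8\phi\,(\xi_1-\xi_2)^{-1}e_1e_2=0$. So $\phi=0$, and the other entries vanish in the same way. The conjugates of regular diagonal matrices are dense, hence $\Phi=0$, a contradiction.
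\end{proof}

\noindent{\bf Proof of Theorem B.}
Suppose first that $(\g,V)=(\h,E)\times(\g',V')$ with $(\h,E)$ from Table~1. By Lemma~\ref{lem:split}, each $\ka\in\cP(\g,V)$ is the sum of an element of $\cP(\h,E)$, an element of $\cP(\g',V')$ and a solution $\ka'$ which pairs $E$ with $V'$. We claim that $\ka'=0$.

For the entries (i) and (ii), the connected group generated by $\h$ contains $-\mathrm{Id}_E\oplus\mathrm{Id}_{V'}$, which takes $\ka'$ to $-\ka'$. For the other entries, $\h^{(1)}=0$ by Theorem~\ref{thm:Cartan}. Let $\Phi$ be the symbol of $\ka'$. For $z\in V'$, the Bianchi identity shows that the $\h$-component of $d\Phi_\xi(\cdot,z)$ lies in $\h^{(1)}$. Hence $\Phi\in E^*\ot V'^*\ot S(\g')$, and this space has no nonzero $\h$-invariants. This proves the claim, and the direct sum decomposition follows by induction. The spaces $\cP(\h_i,V_i)$ are described by Theorem~A and Proposition~\ref{prop:classical}.

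It remains to show that a pair $(\g,V)$ with a solution $\ka$ of degree at least $2$ has a factor from Table~1. Decompose $V$ into irreducible summands $V_l$. By Lemma~\ref{lem:split}, we may assume that $\ka=\ka_{ij}$ for some $i\le j$. Let $E:=V_i+V_j$, and let $\h$ be the image of $\g$ in $\fgl(E)$. The ideal $\g_{ij}$ embeds into $\h$, and the symbol $\Phi$ of $\ka$ is a nonzero element of $\cA_k(\h,E)$, $k\ge2$, with coefficients in $S(\g_{ij})$. By Proposition~\ref{prop:two} if $i<j$, and by Proposition~\ref{prop:one} if $i=j$, the pair $(\h,E)$ is listed in Table~1 and $\h_\Phi=\h$. Therefore $\g_{ij}$ maps onto $\h$. So $\g$ is the direct sum of $\g_{ij}$ and the kernel of the action on $E$, which means that $(\h,E)$ is a factor.
\hfill$\square$

\medskip
\noindent{\bf Proof of Corollary C.}
By Theorem~B, the algebra is the tensor product of the algebras of the factors. Collect all factors on which $\ka$ has degree at most $1$ into one pair $(\g',V')$, and write $\ka=\tau+\beta$ there. Then $\fl:=\g'\oplus V'\oplus\C\zeta$ is a Lie algebra with $\zeta$ central and $[x,y]:=\beta(x,y)+\tau(x,y)\zeta$, and the algebra of this pair is $\cU(\fl)/(\zeta-1)$.

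For an exceptional factor on which $\ka$ has degree $2$, we use Theorem~A. For the entries (i)--(iii), the algebras of degree $k\ge2$ are central quotients of $\cU(\fs,e)$, with $\fs$ and the Jordan type of $e$ as in Table~1. This is proved in \cite{LT} for (i) and (ii), and in \cite{T} for (iii).
\hfill$\square$

\begin{rem}
The brackets $\beta$ are known from Cartan's classification of symmetric spaces. Indeed, let $\fl=\g\oplus V$ be the Lie algebra defined by $\beta$, and let $\fn:=[\fl,\mathrm{rad}\,\fl]$. The ideal $\fn\cap\g$ of $\g$ acts nilpotently on $V$ and hence vanishes. Since $\fn$ is stable under the involution, $\fn\subset V$ and $\beta(\fn,V)=0$. Thus $\beta$ comes from the reductive symmetric pair $(\fl/\fn,\g)$.
\end{rem}

\begin{rem}
Theorem~B also determines the solutions for a reductive $\g$ and a completely reducible module $V$ which is not faithful. Write $\g=\fn\oplus\g'$, where $\fn$ is the kernel of the action. Then $\cU(\fn)$ commutes with $V$ and with $\cU(\g')$, so the space of solutions is $\cU(\fn)^\fn\ot\cP(\g',V)$.
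\end{rem}

\section{Bireflections and continuous Hecke algebras}\label{sec:global}

Let $G\subset\GL(V)$ be reductive, acting on itself by conjugation. By a {\em bireflection} we mean a semisimple element $s\in G$ such that $s-1$ has rank $2$. Each bireflection of determinant $1$ lies in a rotation subgroup.

\begin{lem}\label{lem:finite}
There are rotation subgroups $A_1,\dots,A_r$ such that every rotation subgroup of $G$ is conjugate to a subgroup of one of them.
\end{lem}

\begin{proof}
A rotation subgroup $A$ is the Zariski closure of the group generated by an element $a$ whose eigenvalues have modulus $1$. Such an element is conjugate into $K$. The compact Lie group $K$ has finitely many closed abelian subgroups whose conjugates cover it (\cite[IV.4]{BtD}). Fix a basis of eigenvectors for each of them. After conjugation, $a$ is diagonal in one of these bases, so that it lies in the rotation subgroup defined by some ordering of that basis. Then so does $A$.
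\end{proof}

Let $M$ be the quotient of the $\cO(G)$-module $\Lambda^2V\ot\cO(G)$ by the submodule generated by the elements
\begin{equation}\label{eq:relations}
\alpha(gz-z)\,x\wedge y+\alpha(gx-x)\,y\wedge z+\alpha(gy-y)\,z\wedge x,\qquad\alpha\in V^*,\ x,y,z\in V.
\end{equation}
We view $M$ as a $G$-equivariant coherent sheaf on $G$. The equivariant solutions of (\ref{eq:JacobiG}) are the invariant linear forms on $M$. As $G$ is reductive, they are identified with the linear forms on $M^G$.

For a rotation subgroup $A$, restriction to $A$ followed by $\om_A$ defines an $\cO(G)$-linear map $\epsilon_A:M\to\cO(A)$. The solution $\ka_{A,c}$ corresponds to the restriction of $c\circ\epsilon_A$ to $M^G$.

The next proposition carries out Drinfeld's computation from \cite{D} along the centralizer of a semisimple element.

\begin{prop}\label{prop:support}
Let $m\in M^G$ satisfy $\epsilon_{A_j}(m)=0$ for $j=1,\dots,r$. Then $m$ vanishes in a neighborhood of every semisimple element $s\ne1$.
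\end{prop}

\begin{proof}
Let $L$ be the centralizer of $s$, which is reductive. The map $G\times L\to G$, $(g,l)\mapsto glg^{-1}$, is smooth at $(1,s)$, and hence faithfully flat on the local rings. By equivariance, the pull back of $(M,m)$ under this map is isomorphic to the pull back of $(M|_L,m|_L)$ under the projection to $L$. It therefore suffices to show that $m|_L$ vanishes near $s$.

The group $L$ preserves the decomposition $V=E\oplus F$ into the image and the kernel of $s-1$. Let $L_0\subset L$ be the open neighborhood of $s$ on which $l-1$ is invertible on $E$. On $L_0$, the relations (\ref{eq:relations}) with $\alpha\in E^*$ generate the same submodule as the contractions of $\Lambda^3V$ with $E^*$. The quotient of $\Lambda^2V$ by these contractions is
\[
0\ \mbox{ if }\dim E\ge3,\qquad\Lambda^2E\ \mbox{ if }\dim E=2,\qquad E\ot F\ \mbox{ if }\dim E=1.
\]
If $\dim E\ge3$, we are done. If $\dim E=1$, then $s$ acts trivially on $L$ and by the scalar $\det s\ne1$ on $M|_{L_0}$, so the invariant section $m|_{L_0}$ is zero.

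Let $\dim E=2$. The remaining relations, those with $\alpha\in F^*$, say that the matrix entries of $(l-1)|_F$ annihilate $\Lambda^2E$. Hence
\begin{equation}\label{eq:local}
M|_{L_0}=\Lambda^2E\ot\cO(\Gamma\cap L_0),
\end{equation}
where $\Gamma$ is the scheme theoretic kernel of $L\to\GL(F)$. This group is reduced since we are in characteristic zero, and it is reductive since it is normal in $L$.

In particular, the fiber of $M$ at any bireflection is the top exterior power of its plane. We deduce that the value of $m$ at every bireflection $s'$ is zero. If $\det s'\ne1$, this holds because $s'$ acts on the fiber by $\det s'$. If $\det s'=1$, it follows from the hypothesis, Lemma~\ref{lem:finite} and the invariance of $m$.

Now $s$ is a central semisimple element of $\Gamma$, so the semisimple elements are dense in the component of $\Gamma$ through $s$. Those which lie in $L_0$ are bireflections. By (\ref{eq:local}), $m|_L$ vanishes near $s$.
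\end{proof}

\noindent{\bf Proof of Theorem D.}
Each of the listed terms satisfies (\ref{eq:JacobiG}), and this condition is linear. For the converse, let
\[
N:=\{m\in M^G\mid\epsilon_{A_j}(m)=0\mbox{ for }j=1,\dots,r\}.
\]
The support of an element $m\in N$ is closed and stable under conjugation. So it contains the semisimple part of each of its elements. By Proposition~\ref{prop:support}, it consists of unipotent elements, and it contains $1$ unless $m=0$.

The module $M^G$ is finitely generated over the noetherian ring $\cO(G)^G$, and $N$ is a submodule. Invariant functions are constant on the set of unipotent elements, so $N$ is supported at a single maximal ideal and is finite dimensional. Moreover, $N$ injects into the stalk of $M$ at $1$. If $I\subset\cO(G)$ is the maximal ideal of $1$, then Krull's intersection theorem shows that $N$ injects into $M/I^pM$ for some $p$.

Let $\ka$ be an equivariant solution of (\ref{eq:JacobiG}). By the above, there is an invariant linear form $\ka'$ on $M/I^pM$ which agrees with $\ka$ on $N$. It is a solution supported at $1$, that is, a $G$-invariant element of $\cP(\g,V)$. The difference $\ka-\ka'$ vanishes on $N$, so it factors through the map $M^G\to\bigoplus_j\cO(A_j)$. Therefore
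\[
\ka-\ka'=\sum_j\ka_{A_j,c_j}\quad\mbox{for some }c_j\in\cO(A_j)^*.
\]

By Theorems~A and B and Proposition~\ref{prop:classical}, $\ka'$ is a sum of a solution $\tau+\beta$ of degree at most $1$, of multiples of the $\ka_\h$, and of averages of maps $\om_A\ot c$ over subgroups of $G$. We project this equation to the $G$-invariants, which leaves $\ka'$ unchanged. The solutions of degree at most $1$ form a $G$-stable space. So does the span of the $\ka_\h$, since $G$ permutes the exceptional factors. Each remaining term becomes a solution $\ka_{A,c}$ for the group $G$, and by Lemma~\ref{lem:finite} we may take $A$ to be one of the $A_j$.
\hfill$\square$

\begin{ex}
Let $G=\SL_2$ and $V=S^3\C^2$. The bireflections are the elements of order $3$. They form one closed conjugacy class, and the centralizer of such an element acts trivially on $\Lambda^2E$. So this class supports exactly one equivariant solution up to scale. Together with $\om$ and $\ka_\h$, it spans the space of all parameters, which is thus $3$-dimensional.

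For $G=\mathrm E_7$ and $V=\C^{56}$ there are no bireflections. Indeed, for a noncentral semisimple $s$ there is a root $\gamma$ with $\gamma(s)\ne1$, and $V$ has twelve disjoint pairs of weights which differ by $\gamma$. Hence every parameter is a linear combination of $\om$ and $\ka_\h$.
\end{ex}

\end{document}
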